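\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ex}{excess}

\begin{document}
\title{Computing the Nucleolus of Weighted Cooperative Matching Games from a Single Coalition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Nucleolus of Matching Games from a Single Coalition}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K\"onemann, Pashkovich and Toth that the nucleolus of a weighted cooperative matching game can be computed in polynomial time. We show that, within the leastcore, the nucleolus is determined by the coalitions that differ in at most two players from one easily found coalition.
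\end{abstract}

\section{Introduction}\label{sec:intro}

Picture a group of people in which certain pairs can earn money by working together, but nobody can take more than one partner. A \emph{matching game} models this situation by a graph $G=(V,E)$ with edge weights $w$. The nodes are the players, and the \emph{value} $\nu(S)$ of a coalition $S\subseteq V$ is the largest weight of a matching in $G[S]$. The empty matching is allowed, so $\nu(S)\geq 0$.

The players have to divide the amount $\nu(V)$ among themselves. For $x\in\R^V$ write $x(S):=\sum_{v\in S}x(v)$, and call
\[
\ex(x,S):=x(S)-\nu(S)
\]
the \emph{excess} of $S$. The smaller its excess, the more reason a coalition has to object to $x$. The following linear program makes the strongest objection as weak as possible:
\begin{align*}
\max\quad & \varepsilon \tag{$P$}\label{eq:P}\\
\text{s.t.}\quad & \ex(x,S)\geq\varepsilon \qquad\text{for all}\quad S\subseteq V\\
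& x(V)=\nu(V)\\
& x\geq 0.
\end{align*}
We denote its optimal value by $\varepsilon^*$. The \emph{leastcore} $P(\varepsilon^*)$ is the non-empty polytope of all $x$ for which $(x,\varepsilon^*)$ is feasible. Its points are called leastcore \emph{allocations}.

To choose among these allocations, one goes on to the second strongest objection, then the third, and so forth. For a family $\cF$ of coalitions, let $\theta_\cF(x)$ list the numbers $\ex(x,S)$, $S\in\cF$, in non-decreasing order. We write $\theta(x)$ when $\cF$ consists of all coalitions other than $\varnothing$ and $V$. The \emph{nucleolus} $\eta$, due to Schmeidler~\cite{Sch69}, is the unique lexicographic maximizer of $\theta$ over $P(\varepsilon^*)$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[K\"onemann, Pashkovich and Toth~\cite{KPT20}]\label{th:main}
There is a polynomial-time algorithm that, for any graph $G=(V,E)$ and any weights $w:E\to\Q$, computes the nucleolus of the associated matching game.
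\end{theorem}

Theorem~\ref{th:main} answered a question of Faigle, Kern, Fekete and Hochst\"attler~\cite{FKFH98}. Its difficulty lies in the exponential length of $\theta(x)$. Our approach is to shorten this vector once, before any lexicographic optimization begins. We find a coalition $T$ that has excess $\varepsilon^*$ throughout the leastcore, and we discard every coalition that differs from $T$ in three or more players. An exchange along one alternating path, followed by a comparison with a midpoint, shows that the lexicographic maximizer does not change (Theorem~\ref{th:local}). Only $O(|V|^2)$ coalitions remain, so the rest is routine linear programming. Empty and non-empty cores are treated alike. The only results we take from the literature are that maximum weight matchings can be found in polynomial time and standard facts about linear programming with a separation oracle.

Before~\cite{KPT20}, efficient algorithms were known for assignment games~\cite{SR94}, for unit weights~\cite{KP03}, and for games with non-empty core~\cite{Pa01,BKP12}. The survey~\cite{BBJPY23} gives a full account.

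\subsection{Related Work}

We know of two earlier proofs of Theorem~\ref{th:main}. Both implement Maschler's scheme~\cite{MPS79}, a sequence of linear programs each of which ranges over the exponentially many coalitions whose payoff has not been fixed by its predecessors.

K\"onemann, Pashkovich and Toth~\cite{KPT20} find a compact formulation for every program in the scheme. They use Edmonds' description of the matching polytope, a laminar family of blossoms, a symmetry of leastcore allocations on these blossoms, and duality for matchings of prescribed cardinality. We need none of these. We do keep their starting point: Lemmas~\ref{lem:minexcess} and~\ref{lem:universal} below are versions for coalitions of their separation routine and their universal matchings.

The work closest to ours is that of Ebert and Ellerbrock~\cite{EE26}, whose result also covers $b$-matching games with $b\leq2$ in which constantly many nodes have capacity two. They solve the separation problem of Maschler's scheme, which asks for a coalition of minimum excess outside a given linear subspace. They replace the subspace by non-zero constraints, pass to a non-zero matching problem in a gadget graph, and reduce that to a shortest non-zero cycle problem. The last problem is solved by guessing the non-zero edges and computing a minimum cost join. For ordinary matching games their bound on the number of guesses comes from the fact that an alternating path has only two ends, and the same fact drives our Lemma~\ref{lem:exchange}. What is new here is Theorem~\ref{th:local}, by which one family of coalitions, known in advance, suffices for the entire computation. This removes the subspaces, the chain of reductions and Maschler's scheme from the proof. We claim no improvement in running time.

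Our tools are classical. Exchange properties like Lemma~\ref{lem:exchange} are familiar from the theory of delta-matroids and their valuations~\cite{Bo89,DW91}, and passing to a midpoint is the usual way to prove that the nucleolus is unique. Small families of coalitions that determine the nucleolus were studied in general in~\cite{GGZ98,RP98}. Exchanges with one fixed base serve a similar purpose for matroid packing games with non-empty core~\cite{LXCF26}.

\subsection{Leastcore of Matching Games}\label{subsec:leastcore}

The \emph{separation problem} for a polyhedron $Q$ is to confirm that a given rational point lies in $Q$, or else to return an inequality that is valid for $Q$ and violated by the point. We use the following standard consequence of the ellipsoid method.

\begin{theorem}[{\cite[Theorems 6.4.9 and 6.5.5]{GLS88}}]\label{th:GLS}
Let $Q\subseteq\R^d$ be a non-empty polyhedron defined by rational inequalities, each of encoding length at most $\varphi$. Given $d$, $\varphi$ and an oracle for the separation problem for $Q$, one can find
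\begin{enumerate}
\item[(i)] a maximizer over $Q$ of any given rational linear function that is bounded above on $Q$, and
\item[(ii)] a point in the relative interior of $Q$, if $Q$ is bounded,
\end{enumerate}
in oracle time polynomial in $d$, $\varphi$ and the encoding length of the objective.
\end{theorem}

By Edmonds' algorithm~\cite{Ed65}, a maximum weight matching, and hence any value $\nu(S)$, can be computed in polynomial time.

\begin{lemma}\label{lem:minexcess}
Given a rational $x\geq0$, a coalition of minimum excess at $x$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Write $V(M)$ for the set of nodes covered by a matching $M$. Compute a maximum weight matching $M$ for the weights $w(uv)-x(u)-x(v)$. If $S$ is any coalition and $M_S$ is a matching in $G[S]$ with $w(M_S)=\nu(S)$, then
\[
\ex(x,S)\;\geq\; x(V(M_S))-w(M_S)\;\geq\; x(V(M))-w(M)\;\geq\;\ex(x,V(M)).
\]
So $V(M)$ has minimum excess. \qed
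\end{proof}

Lemma~\ref{lem:minexcess} solves the separation problem for the feasible region of~\eqref{eq:P}. By Theorem~\ref{th:GLS}(i) we can therefore compute $\varepsilon^*$ in polynomial time. The same lemma then solves the separation problem for $P(\varepsilon^*)$.

\subsection{Lexicographic Maximization}\label{subsec:lex}

It is well known that lexicographic maximization is easy for a short list of coalitions. We include a proof by the method of partial sums~\cite{OS06}. Encoding lengths are bounded in the usual way, as for instance in~\cite{LXF26}.

\begin{lemma}\label{lem:lex}
Given a list $\cF$ of $m$ coalitions, a lexicographic maximizer of $\theta_\cF$ over $P(\varepsilon^*)$ can be found in time polynomial in $m$ and the encoding length of $(G,w)$.
\end{lemma}
\begin{proof}
Let $\sigma_k(x)$ be the sum of the first $k$ entries of $\theta_\cF(x)$. The vectors $\theta_\cF(x)$ and $(\sigma_1(x),\dots,\sigma_m(x))$ induce the same lexicographic order on allocations. So it suffices to maximize $t_1,t_2,\dots,t_m$ in turn, fixing each at its optimal value, over
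\[
Q:=\{(x,t)\in P(\varepsilon^*)\times\R^m:\ t_k\leq\sigma_k(x)\ \text{ for } k=1,\dots,m\}.
\]
The condition $t_k\leq\sigma_k(x)$ stands for the linear inequalities $t_k\leq\sum_{S\in\cI}\ex(x,S)$, where $\cI\subseteq\cF$ and $|\cI|=k$. These have polynomial encoding length and are separated by sorting, so Theorem~\ref{th:GLS}(i) applies to each of the $m$ steps.

It remains to check that the fixed values stay short. Since $x$ is bounded and $t$ is bounded above, $Q$ contains no line. The optimal set of each step is a face of $Q$, and so it contains a vertex of $Q$. Thus every fixed value is a coordinate of a vertex of the one polyhedron $Q$, and has polynomial encoding length by Cramer's rule. \qed
\end{proof}

\section{Universal Coalitions and Exchanges}\label{sec:structure}

In this section we choose the coalition $T$ and show how to move any distant coalition closer to it.

\subsection{Universal Coalitions}

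Adapting the terminology of~\cite{KPT20}, we call a coalition $T$ \emph{universal} if $\ex(x,T)=\varepsilon^*$ for all $x\in P(\varepsilon^*)$.

\begin{lemma}\label{lem:universal}
A universal coalition exists and can be found in polynomial time.
\end{lemma}
\begin{proof}
Find a point $x^*$ in the relative interior of $P(\varepsilon^*)$ by Theorem~\ref{th:GLS}(ii), and a coalition $T$ of minimum excess at $x^*$ by Lemma~\ref{lem:minexcess}. Then $\ex(x^*,T)=\varepsilon^*$, because $\varepsilon^*$ is optimal for~\eqref{eq:P}. The affine function $\ex(\cdot,T)$ thus attains its minimum over $P(\varepsilon^*)$ at a relative interior point, and so it is constant on $P(\varepsilon^*)$. \qed
\end{proof}

\subsection{Exchanging Players}

We write $S\sd T$ for the symmetric difference of $S$ and $T$.

\begin{lemma}\label{lem:exchange}
Let $S,T\subseteq V$ with $|S\sd T|\geq3$. There are coalitions $A$ and $B$, with $|A\sd T|$ and $|B\sd T|$ both smaller than $|S\sd T|$, such that for all $x\in\R^V$
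\begin{align}
x(A)+x(B)&=x(S)+x(T),\label{eq:payoff}\\
\ex(x,A)+\ex(x,B)&\leq\ex(x,S)+\ex(x,T).\label{eq:excess}
\end{align}
\end{lemma}
\begin{proof}
Let $M_S$ and $M_T$ be maximum weight matchings in $G[S]$ and $G[T]$. Every component of the graph $(V,M_S\cup M_T)$ is a cycle or a path, possibly a single node. A node of $S\sd T$ is covered by at most one of the two matchings, so it is an end of a path. Hence the node set $C$ of some component contains exactly one or two nodes of $S\sd T$. Swap $S$ and $T$ on $C$, that is, put
\[
A:=(S\cap C)\cup(T\setminus C),\qquad B:=(T\cap C)\cup(S\setminus C).
\]
Then~\eqref{eq:payoff} holds, and both $A\sd T=(S\sd T)\cap C$ and $B\sd T=(S\sd T)\setminus C$ are proper subsets of $S\sd T$.

No edge of $M_S\cup M_T$ leaves $C$, so we may swap the matchings on $C$ as well. The edges of $M_S$ inside $C$ and of $M_T$ outside $C$ form a matching in $G[A]$. The edges of $M_T$ inside $C$ and of $M_S$ outside $C$ form a matching in $G[B]$. Their total weight is $w(M_S)+w(M_T)$. Therefore $\nu(A)+\nu(B)\geq\nu(S)+\nu(T)$, which together with~\eqref{eq:payoff} gives~\eqref{eq:excess}. \qed
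\end{proof}

\section{Computing the Nucleolus}\label{sec:nucleolus}

We now show that the coalitions near a universal coalition determine the nucleolus. For $T\subseteq V$ let
\[
\cF_T:=\{S\subseteq V:\ |S\sd T|\leq2\}.
\]

\begin{theorem}\label{th:local}
Let $T$ be a universal coalition, and let $z$ be a lexicographic maximizer of $\theta_{\cF_T}$ over $P(\varepsilon^*)$. Then $z$ is the nucleolus.
\end{theorem}
\begin{proof}
Suppose that $z\neq\eta$, and say that a coalition $S$ \emph{moves} if $z(S)\neq\eta(S)$. Some singleton moves, whereas $\varnothing$, $V$ and $T$ do not. Among all pairs $(x,S)$ in which $x\in\{z,\eta\}$ and $S$ moves, choose one that minimizes
\[
\alpha:=\ex(x,S)
\]
and, subject to this, minimizes $|S\sd T|$.

First we show that $S\in\cF_T$. If not, take $A$ and $B$ from Lemma~\ref{lem:exchange}. Since $S$ moves and $T$ does not, equation~\eqref{eq:payoff} applied to $z-\eta$ shows that one of $A$ and $B$ moves, say $A$. As $x$ is in the leastcore and $T$ is universal, we have $\ex(x,B)\geq\varepsilon^*=\ex(x,T)$. So~\eqref{eq:excess} gives $\ex(x,A)\leq\alpha$. Since $|A\sd T|<|S\sd T|$, this contradicts the choice of $(x,S)$.

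Now compare $x$ with the midpoint $y:=(z+\eta)/2\in P(\varepsilon^*)$. A coalition that does not move has the same excess at $x$ and at $y$. A coalition that moves has excess at least $\alpha$ at $x$. Its excess at $y$ is greater than $\alpha$, being the average of two different numbers that are both at least $\alpha$. Thus, for any family $\cF$ containing $S$, the vectors $\theta_\cF(x)$ and $\theta_\cF(y)$ have the same entries below $\alpha$, and $\theta_\cF(y)$ has fewer entries equal to $\alpha$. In other words, $\theta_\cF(y)$ is lexicographically greater than $\theta_\cF(x)$.

If $x=z$, then taking $\cF=\cF_T$ contradicts the choice of $z$. If $x=\eta$, then taking $\cF=2^V\setminus\{\varnothing,V\}$ contradicts the definition of the nucleolus. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Find a universal coalition $T$ by Lemma~\ref{lem:universal}. The family $\cF_T$ has $1+|V|+\binom{|V|}{2}$ members, so Lemma~\ref{lem:lex} finds a lexicographic maximizer of $\theta_{\cF_T}$ over $P(\varepsilon^*)$ in polynomial time. By Theorem~\ref{th:local}, it is the nucleolus. \qed
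\end{proof}

\begin{remark}\label{rem:compact}
Although the proof does not need one, Lemma~\ref{lem:exchange} also yields a compact description of the leastcore. For universal $T$,
\[
P(\varepsilon^*)=\{x\geq0:\ x(V)=\nu(V),\ \ \ex(x,T)=\varepsilon^*,\ \ \ex(x,S)\geq\varepsilon^*\text{ for all }S\in\cF_T\}.
\]
Indeed, for $x$ in the right-hand side, \eqref{eq:excess} and induction on $|S\sd T|$ give $\ex(x,S)\geq\varepsilon^*$ for every $S\subseteq V$. When the core is non-empty, that is, when $\varepsilon^*=0$, the empty coalition is universal. We then recover the known fact that only singletons and pairs matter~\cite{Pa01,BKP12}.
\end{remark}

\paragraph{Open Questions}
Like both earlier proofs, ours uses the ellipsoid method. A combinatorial algorithm was recently found for the nucleon, the multiplicative analogue of the nucleolus~\cite{AC26}, but the corresponding question for the nucleolus~\cite{BBJPY23} appears to remain open. By Theorem~\ref{th:local} and Remark~\ref{rem:compact}, it would be enough to solve two problems combinatorially: finding $\varepsilon^*$ together with a universal coalition, and a lexicographic problem with $O(|V|^2)$ explicit objectives and constraints.

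\end{document}
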